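\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\epsi}{\varepsilon}
\newcommand{\bv}[1]{|#1|_{\mathrm{BV}}}
\newcommand{\mat}[1]{\begin{bmatrix} #1 \end{bmatrix}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tL}{\widetilde{L}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{ass}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\title{Sharp total variation rate for the fluid approach\\ to two-sided Markov-modulated Brownian motion}
\author{Claude}
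\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Latouche and Nguyen approximated a Markov-modulated Brownian motion (MMBM) reflected at $0$ and at $b>0$ by fluid models that oscillate at rate $\lambda$. They proved weak convergence of the stationary distributions when all variances are positive and the mean drift is not zero. We remove both restrictions and show that the convergence holds in total variation, at the exact rate $\lambda^{-1/2}$. The same rate holds for the time-dependent distributions, uniformly over the initial state and over all times bounded away from zero. The bound is valid for every $\lambda$ and is explicit up to an absolute constant, which does not depend on the number of phases. For the stationary distribution we also obtain the leading error term in closed form, with a remainder of order $1/\lambda$.
\end{abstract}

\section{Introduction}
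\label{sec:intro}

A Markov-modulated Brownian motion (MMBM) is a Brownian motion whose drift and variance are selected by a finite Markov chain. Confined to an interval $[0,b]$, it describes the content of a finite buffer with noisy input in a random environment. Phases of zero variance are common in applications, for instance when phase-type jumps are replaced by linear stretches. If all variances are zero, the process is a Markov-modulated fluid flow, for which efficient matrix-analytic methods are available.

The stationary distribution of the two-sided MMBM was determined by Rogers~\cite{rogers} and by Karandikar and Kulkarni~\cite{kk}, and in greater generality by Ivanovs~\cite{ivanovs} and by D'Auria \emph{et al.}~\cite{dikm}. A different line of work, begun by Ramaswami~\cite{ram}, views Brownian models as limits of rapidly oscillating fluid flows. Latouche and Nguyen constructed such an approximation for MMBMs in~\cite{morph}. In~\cite{ln} they proved that, with two boundaries, the stationary distributions of the fluid models converge weakly to that of the MMBM, and they computed the limit; the variances are assumed there to be positive and the mean drift to be nonzero. The method has since been applied to other models, for example by Latouche and Nguyen~\cite{feedback,sticky} and by Ahn~\cite{ahn}. Error estimates were obtained by Nguyen and Peralta~\cite{np} and, without modulation, by Barrera and Lukkarinen~\cite{bl}. They concern paths on a bounded time interval and are of order $\lambda^{-1/4}$, up to logarithms, where $\lambda$ is the rate of oscillation.

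In this paper we determine the error of the approximation in~\cite{ln}, for an arbitrary MMBM. Our main result, Theorem~\ref{theo:main}, is that the total variation distance between the distributions at time $t$ of the two reflected processes is at most
\[
\frac{C}{\sqrt{\lambda}}\Big(\frac{1}{\sqrt t}+r^{3/2}\min\{t,t_*\}\Big)
\]
for all $\lambda$, all $t$ and all initial states. Here $C$ is an absolute constant, and $r$ and $t_*$ are a rate and a time read off from the parameters of the MMBM. The stationary distributions are therefore at distance $O(\lambda^{-1/2})$. Theorem~\ref{theo:exp} gives the term of order $\lambda^{-1/2}$ in closed form and shows that it vanishes only in the trivial case where all variances are zero. The main difficulty is that a fluid model has no instantaneous smoothing: its distribution has atoms, and its densities are discontinuous.

Section~\ref{sec:prel} introduces the models and two estimates on reflected Brownian motion. We treat a single phase in Section~\ref{sec:one} and deduce the general bound in Section~\ref{sec:two}. The stationary distribution is expanded in Section~\ref{sec:stat}, and Section~\ref{sec:comp} relates our results and methods to earlier ones.

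\section{Preliminaries}
\label{sec:prel}

\subsection{Markov-modulated models}

Let $\kappa(t)$ be a Markov chain on $\M=\{1,\ldots,m\}$ with irreducible generator $Q$ and stationary vector $\bs\alpha$, and let $B(t)$ be an independent standard Brownian motion. Given $\mu_i\in\R$ and $\sigma_i\ge0$ for $i\in\M$, the level of the MMBM is
\[
Y(t)=x+\int_0^t\mu_{\kappa(s)}\ud s+\int_0^t\sigma_{\kappa(s)}\ud B(s),\qquad x\in[0,b].
\]
We write $D=\diag(\mu_i)$, $\Theta=\diag(\sigma_i)$ and $V=\Theta^2$. A tilde denotes the image of a path under the two-sided reflection map on $[0,b]$ (Kruk \emph{et al.}~\cite{klrs}), and $P_t$ is the transition kernel of $\{\tY(t),\kappa(t)\}$.

\begin{ass}
\label{ass:main}
At least one $\sigma_i$ is positive.
\end{ass}

Nothing is lost by this assumption, since otherwise the approximation below is exact.

\subsection{The fluid approximation}

For $\lambda>0$, let $\beta(t)\in\{-1,1\}$ switch sign at rate $\lambda$, independently of $\kappa$, and define
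\[
L_\lambda(t)=x+\int_0^t\big(\mu_{\kappa(s)}+\sqrt\lambda\,\sigma_{\kappa(s)}\beta(s)\big)\ud s .
\]
This is the fluid model of~\cite{morph,ln}, with the two copies of $\M$ labelled by $\pm1$. The reflected level $\tL_\lambda$ moves like $L_\lambda$, except that it rests at a boundary while its rate points outwards. We denote by $S_t$ the transition kernel of $\{\tL_\lambda(t),\beta(t),\kappa(t)\}$, and by $\Pi$ the deterministic kernel that deletes the coordinate $\beta$.

For a signed measure $\nu$, let $\|\nu\|=\sup_{|f|\le1}|\int f\ud\nu|$. The norm of a kernel is the supremum of the norms of its rows. With
\[
\Delta_t=S_t\Pi-\Pi P_t,
\]
the number $\|\Delta_t\|$ is the total variation distance between the distributions of $(\tL_\lambda(t),\kappa(t))$ and of $(\tY(t),\kappa(t))$, maximised over the common initial level and phase and over $\beta(0)$. Throughout, $C$ denotes an absolute constant that may change from line to line.

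\subsection{Reflected Brownian processes}

The first estimate comes from the mirror coupling of Lindvall and Rogers~\cite{lr}. Write $\Sigma(t)=\int_0^t\sigma^2_{\kappa(s)}\ud s$, and let $\P_i$ and $\E_i$ refer to $\kappa(0)=i$.

\begin{lem}
\label{lem:mirror}
For $0\le x<x'\le b$, $i\in\M$ and $t>0$,
\[
\|P_t(x,i;\cdot)-P_t(x',i;\cdot)\|\le2\,\E_i\min\Big\{1,\frac{x'-x}{\sqrt{2\pi\Sigma(t)}}\Big\}.
\]
\end{lem}

\begin{proof}
Use the same phase process for both copies. Drive the lower one by $B$ and the upper one by $-B$ until they meet, and let them move together afterwards. Before they meet, reflection can only reduce their distance, which is thus at most $x'-x-2\int_0^s\sigma_\kappa\ud B$ at time $s$. Given $\kappa$, the probability that they have not met by time $t$ is at most the probability that a standard Brownian motion stays below $(x'-x)/2$ on $[0,\Sigma(t)]$. The reflection principle gives the bound.
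\end{proof}

\begin{lem}
\label{lem:deriv}
Let $m=1$, with drift $\mu$ and variance $1$. Let $|f|\le1$ and $u(t,x)=P_tf(x)$. If $t>0$ and $\mu^2t\le2$, then on $[0,b]$
\[
|\partial_x^ju(t,x)|\le Ct^{-j/2}\quad(j=1,2,3),\qquad|\partial_tu(t,x)|\le Ct^{-1}.
\]
\end{lem}

\begin{proof}
The function $u$ is smooth on $(0,\infty)\times[0,b]$, it solves $\partial_tu=\frac12\partial_x^2u+\mu\partial_xu$, and $\partial_xu=0$ at both boundaries. The case $j=1$ is Lemma~\ref{lem:mirror}. Fix $x_0\in[0,b]$. Then
\[
w(s,x)=\ue^{\mu(x-x_0)+\mu^2s/2}\,\partial_xu(s,x)
\]
solves $\partial_sw=\frac12\partial_x^2w$ and vanishes at $0$ and $b$. Its odd $2b$-periodic extension solves the same equation on $\R$. The map that folds $\R$ onto $[0,b]$ is $1$-Lipschitz and fixes $x_0$, so
\[
|w(t/2,y)|\le Ct^{-1/2}\ue^{|\mu||y-x_0|}\qquad\mbox{for all }y\in\R.
\]
Convolving with the derivatives of the Gaussian density of variance $t/2$, we obtain $|\partial_x^jw(t,x_0)|\le Ct^{-(j+1)/2}$ for $j=0,1,2$. As $|\mu|\le(2/t)^{1/2}$, Leibniz's rule gives the bounds on $\partial^2_xu$ and $\partial^3_xu$, and the differential equation gives the one on $\partial_tu$.
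\end{proof}

\section{Reflected processes with one phase}
\label{sec:one}

In this section $m=1$, and we drop the phase from the notation. The four lemmas below use the following normalisation, which is removed by scaling in Theorem~\ref{theo:one}.

\begin{ass}
\label{ass:scale}
We have $\lambda=\sigma=1$, and $T\ge100$ is a number such that $|\mu|+1/b\le T^{-1/2}$.
\end{ass}

The unbounded fluid level is now $X(t)=x+\mu t+\int_0^t\beta(s)\ud s$. Let $\tau=\inf\{t\ge0:X(t)\notin[0,b]\}$ and $d(x)=\min\{x,b-x\}$. For an initial state $z=(x,k)\in[0,b]\times\{-1,1\}$, define the killed kernel
\[
K_t(z;\cdot)=\P_z[(X(t),\beta(t))\in\cdot\,,\ \tau>t].
\]
We first show that $K_t(z;\cdot)$ varies slowly with $z$. An exact identity then converts this into regularity of the distribution of the reflected level $\tX(t)$.

\begin{lem}
\label{lem:tails}
Let $0<t\le T$.
\begin{enumerate}
\item[(i)] $\P_z[\tau>t]\le C(1+d(x))\,t^{-1/2}$.
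\item[(ii)] If $(X,\beta)$ and $(X',\beta')$ are independent copies whose initial levels satisfy $|x-x'|\le2$, and $\zeta=\inf\{s\ge0:X(s)=X'(s)\}$, then $\P[\zeta>t]\le Ct^{-1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
We may suppose that $t>16$. Put $a=2t^{-1/2}$ and $\theta=2a/(1-a^2)\in[2a,3a]$. The generator of $(\int_0^s\beta,\beta(s))$ multiplies each of the functions $(y,k)\mapsto(1\mp ak)\ue^{\mp\theta y}$ by $a\theta$. Hence
\[
M_\pm(s)=(1\mp a\beta(s))\exp\Big(\mp\theta\int_0^s\beta-a\theta s\Big)
\]
are martingales. Let $\tau_0=\inf\{s:X(s)<0\}$. Since $\theta(a-\mu)\ge1/t$, we have $M_+(s)\le(1+a)\ue^{\theta x-s/t}$ for $s\le\tau_0$. Optional stopping at $\tau_0\wedge t$ gives
\[
(1-\ue^{-1})\P_z[\tau_0>t]\le1-\frac{1-a}{1+a}\,\ue^{-\theta x}\le2a+\theta x .
\]
The boundary $b$ is symmetric, and (i) follows.

For (ii), let $x\le x'$. The martingale $M'_+M_-$ starts at or above $(1-a)^2$, and it is at most $(1+a)^2\ue^{2\theta-s/t}$ for $s\le\zeta$. The same argument gives $(1-\ue^{-1})\P[\zeta>t]\le4a+2\theta$.
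\end{proof}

\begin{lem}
\label{lem:killed}
Let $\omega(t)$ be the supremum of $\|K_t(x,k;\cdot)-K_t(x',k';\cdot)\|$ over all pairs of states with $|x-x'|\le2$. Then $\omega(t)\le Ct^{-1/2}$ for $0<t\le T$.
\end{lem}

\begin{proof}
Let $\omega_0(t)$ be the same supremum restricted to $x=x'$. Both functions are at most $2$, and they are nonincreasing because $K_t$ is a substochastic semigroup. We bound each in terms of the other.

Consider the distributions of $(\int_0^1\beta,\beta(1))$ given $\beta(0)=1$ and given $\beta(0)=-1$. Paths with one switch in the first case, and with two switches in the second, produce a positive density on $(-1,1)\times\{-1\}$. The two distributions therefore have a common part of mass $\eta\in(0,1)$, an absolute constant. If $d(x)>2$, no killing occurs up to time $1$, and so
\[
K_1(x,1;\cdot)-K_1(x,-1;\cdot)=(1-\eta)(\nu-\nu'),
\]
where $\nu$ and $\nu'$ are probability measures on $[x+\mu-1,x+\mu+1]\times\{-1,1\}$. If $d(x)\le2$, we use Lemma~\ref{lem:tails}(i) instead. Together, the two cases give
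\begin{equation}
\label{eqn:om0}
\omega_0(t)\le(1-\eta)\,\omega(t-1)+Ct^{-1/2},\qquad1\le t\le T.
\end{equation}

Next, let $h=\eta/4$ and $1/h\le t\le T$. Run independent copies from $z=(x,k)$ and $z'=(x',k')$, where $0\le x'-x\le2$, until the time $\gamma=\min\{\zeta,\tau,\tau',ht\}$. The gap $\Gamma=X'(\gamma)-X(\gamma)$ is nonnegative. Since $X'-X+(\beta'-\beta)/2$ is a martingale, $\E\Gamma\le4$. For $|f|\le1$, the strong Markov property gives
\[
K_tf(z)-K_tf(z')=\E\big[K_{t-\gamma}f(X(\gamma),\beta(\gamma))-K_{t-\gamma}f(X'(\gamma),\beta'(\gamma))\big].
\]
If $\gamma=\zeta$, the difference in brackets is at most $\omega_0((1-h)t)$. If $\gamma=\min\{\tau,\tau'\}$, both levels are within $\Gamma$ of a boundary, and the difference is at most $C(1+\Gamma)t^{-1/2}$ by Lemma~\ref{lem:tails}(i). In the remaining case $\zeta>ht$, which has probability at most $C(ht)^{-1/2}$ by Lemma~\ref{lem:tails}(ii). As $h$ is absolute, $\omega(t)\le\omega_0((1-h)t)+Ct^{-1/2}$. By~\eqref{eqn:om0},
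\[
\omega(t)\le(1-\eta)\,\omega((1-2h)t)+Ct^{-1/2},\qquad1/h\le t\le T .
\]
The finite number $\Omega=\sup_{t\le T}t^{1/2}\omega(t)$ thus satisfies
\[
\Omega\le2h^{-1/2}+(1-\eta)(1-\eta/2)^{-1/2}\,\Omega+C.
\]
The coefficient of $\Omega$ on the right is an absolute constant less than $1$, so $\Omega\le C$.
\end{proof}

For a fixed $t$, write $\nu_k=\P[\tX(t)\in\cdot\,,\ \beta(t)=k]$ for $k=\pm1$.

\begin{lem}
\label{lem:flux}
Let $t>0$, let $\tX(0)=x$, and let $\beta(0)$ be uniform on $\{-1,1\}$. Define
\[
\psi(y)=(\nu_{-1}-\nu_1)((-\infty,y]),\qquad
\chi=\tfrac12\sum_{k=\pm1}(\mu+k)K_t(x,k;\cdot).
\]
Then, as measures on $(0,b)$,
\begin{equation}
\label{eqn:flux}
(\mu+k)\,\nu_k(\mathrm{d}y)-k\,\psi(y)\ud y=\chi(\mathrm{d}y\times\{k\}),\qquad k=\pm1 .
\end{equation}
\end{lem}

\begin{proof}
Let $g(\cdot,\pm1)$ be smooth with compact support in $(0,b)$, and let $f(y,k)=\int_y^bg(w,k)\ud w$. We compute in two ways the right derivative of $\Phi(t)=\E f(\tX(t),\beta(t))$.

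As $f(\cdot,k)$ is constant near each boundary, the generator maps $f$ to $-(\mu+k)g(y,k)+f(y,-k)-f(y,k)$ on the whole state space. By Fubini's theorem,
\begin{equation}
\label{eqn:forward}
\Phi'(t)=-\sum_k\int g(y,k)\big\{(\mu+k)\nu_k(\mathrm{d}y)-k\psi(y)\ud y\big\}.
\end{equation}

Now let $v=S_tf$. For a given path of $\beta$, the level $\tX(t)$ is a $1$-Lipschitz function of the initial level, so $v(\cdot,k)$ is Lipschitz. Because $\beta(s)$ is uniform,
\[
\Phi(t+s)-\Phi(t)=\E\big[v(\tX(s),\beta(s))-v(x,\beta(s))\big].
\]
Paths with a switch in $[0,s]$ contribute $O(s^2)$. Let $x_k(s)$ be the point of $[0,b]$ nearest to $x+(\mu+k)s$. We claim that
\begin{equation}
\label{eqn:backward}
\lim_{s\downarrow0}\frac{v(x_k(s),k)-v(x,k)}{s}=-(\mu+k)K_tg(x,k).
\end{equation}
Both sides are zero if $(x,k)$ is $(0,-1)$ or $(b,1)$. For any other initial state, $\beta$ almost surely does not switch at the first positive time at which $X$ is in $\{0,b\}$, and this time is then $\tau$. Fix such a path of $\beta$ and replace $x$ by $x_k(s)$, with $s$ small.
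\begin{itemize}
\item If $\tau>t$, then $\tX(t)$ is translated by $(\mu+k)s$.
\item If $\tau<t$, the two reflected paths rest together at a boundary before time $t$, and $\tX(t)$ is unchanged.
\item If $\tau=t$, then $\tX(t)$ stays close to a boundary, where $f$ is constant in the level.
\end{itemize}
Dominated convergence gives~\eqref{eqn:backward}. Hence $\Phi'(t)=-\int g\ud\chi$, and comparison with~\eqref{eqn:forward} proves the lemma.
\end{proof}

We identify a function $\psi$ with the measure $\psi(y)\ud y$, and we write $\bv{\psi}$ for its variation as a function on $\R$. If $\psi$ vanishes outside $[0,b]$, then for $c\ge0$
\begin{equation}
\label{eqn:bv}
\sup|\psi|\le\bv{\psi},\qquad\int_\R\sup_{|y'-y|\le c}|\psi(y')-\psi(y)|\ud y\le2c\,\bv{\psi}.
\end{equation}

\begin{lem}
\label{lem:reg}
For every initial state and every $t\in[0,T]$, there is a function $\psi$ that vanishes outside $[0,b]$ and satisfies
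\[
\bv{\psi}+\|\nu_1-\psi\|+\|\nu_{-1}-\psi\|\le C(1+t)^{-1/2}.
\]
\end{lem}

\begin{proof}
Suppose first that $\beta(0)$ is uniform and $t\ge1$, and take $\psi$ from Lemma~\ref{lem:flux}. It vanishes outside $[0,b)$, since $\nu_1$ and $\nu_{-1}$ have equal mass. By Lemma~\ref{lem:killed}, $\|\chi\|\le|\mu|+\omega(t)/2\le Ct^{-1/2}$. Multiplying~\eqref{eqn:flux} by $k$, we see that the restriction of $\nu_k-\psi$ to $(0,b)$ has norm at most $\|\chi\|+|\mu|\le Ct^{-1/2}$.

It follows that $\int_0^b|\psi|\le C$. It also follows that the variation of $\psi$ on $(0,b)$, which is the norm of $\nu_{-1}-\nu_1$ on that interval, is at most $Ct^{-1/2}$. Therefore
\[
\sup_{(0,b)}|\psi|\le C/b+Ct^{-1/2}\le Ct^{-1/2}.
\]
Finally, $\nu_1(\{0\})=\nu_{-1}(\{b\})=0$, so that $\nu_{-1}(\{0\})=\psi(0+)$ and $\nu_1(\{b\})=\psi(b-)$. The boundary masses, and the jumps of $\psi$ at $0$ and $b$, are thus at most $Ct^{-1/2}$. This proves the bound when $\beta(0)$ is uniform.

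Now let $\beta(0)$ be fixed. If $t\le2$, take $\psi=0$. Otherwise, realise $\beta$ by drawing a new uniform sign at the epochs of a Poisson process of rate $2$, and let $e_1$ be the first epoch. Given $e_1\le t/2$, the first part applies from the level $\tX(e_1)$ over a time $t-e_1\ge t/2$, and yields a function $\psi_{e_1}$. Take $\psi=\E[\psi_{e_1};\,e_1\le t/2]$. The bound follows by convexity, since $\P[e_1>t/2]=\ue^{-t}$.
\end{proof}

With this regularity in hand, we can compare the two reflected processes.

\begin{theo}
\label{theo:one}
Let $m=1$, $\mu\in\R$ and $\sigma,b,\lambda>0$. Then
\[
\|\Delta_t\|\le C(\lambda t)^{-1/2}\qquad\mbox{for }0<t\le(|\mu|/\sigma+\sigma/b)^{-2}.
\]
\end{theo}

\begin{proof}
Multiply times by $\lambda$ and levels by $\sqrt\lambda/\sigma$. The switching rate and the variance become $1$, the drift becomes $\mu/(\sigma\sqrt\lambda)$, the upper boundary $b\sqrt\lambda/\sigma$, and the horizon $T=\lambda t$. The claim is trivial if $T<100$, so we may work under Assumption~\ref{ass:scale}. Let $|f|\le1$ and $u(s,y)=P_sf(y)$. We have to show that
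\begin{equation}
\label{eqn:goal}
|\E f(\tX(T))-u(T,x)|\le CT^{-1/2}.
\end{equation}
Define
\[
\rho=\frac b{b+1},\qquad\phi_k(y)=\rho\Big(y+\frac{1+k}2\Big),\qquad Z(s)=\phi_{\beta(s)}(\tX(s)),\qquad\ell(s)=1+\rho^2(T-s).
\]
The process $Z$ takes values in $[0,b]$ and is within $1$ of $\tX$. It jumps by $-\rho\beta$ when the sign $\beta$ switches, and it is at $0$ or $b$ whenever $\tX$ is at rest. Let $U(s)=\E\,u(\ell(s),Z(s))$. We go from $u(T,x)$ to $\E f(\tX(T))$ in three steps.

\emph{From $u(T,x)$ to $U(0)$.} We have $\ell(0)\in[T/2,2T]$ and $|\ell(0)-T|\le1+2T/b\le3T^{1/2}$. Also $|Z(0)-x|\le1$. By Lemma~\ref{lem:deriv}, $|U(0)-u(T,x)|\le CT^{-1/2}$.

\emph{From $U(0)$ to $U(T)$.} In this step we omit the argument $\ell(s)$ of $u$, and primes denote derivatives in the level. Dynkin's formula gives $U(T)-U(0)=\int_0^T\E R(s)\ud s$, where
\[
R=-\rho^2\big(\tfrac12u''(Z)+\mu u'(Z)\big)+\rho(\mu+\beta)u'(Z)+u(Z-\rho\beta)-u(Z).
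\]
This expression is also correct when $\tX$ is at rest, because $u'(Z)=0$ there. By Taylor's formula,
\[
R=\rho(1-\rho)\mu\,u'(Z)-\frac{\rho^3}2\int_0^1(1-p)^2\,\beta\,u'''(Z-p\rho\beta)\ud p .
\]
We have $u'''(Z-p\rho\beta)=g(\tX+c\beta)$ with $c=\frac12-p$, where $g(y)=u'''(\rho(y+\frac12))$ on $[-\frac12,b+\frac12]$ and $g=0$ elsewhere. Using Lemma~\ref{lem:reg} at time $s$ to replace both $\nu_1$ and $\nu_{-1}$ by $\psi$, and then~\eqref{eqn:bv}, we get
\[
\big|\E[\beta\,g(\tX+c\beta)]\big|=\Big|\int g(y+c)\,\nu_1(\mathrm{d}y)-\int g(y-c)\,\nu_{-1}(\mathrm{d}y)\Big|\le C(1+s)^{-1/2}\sup|g|.
\]
Since $(1-\rho)|\mu|\le1/T$, Lemma~\ref{lem:deriv} now yields
\[
|\E R(s)|\le CT^{-1}(1+T-s)^{-1/2}+C(1+s)^{-1/2}(1+T-s)^{-3/2}.
\]
Integrating separately over $[0,T/2]$ and $[T/2,T]$ gives $|U(T)-U(0)|\le CT^{-1/2}$.

\emph{From $U(T)$ to $\E f(\tX(T))$.} Take $\nu_k$ and $\psi$ at time $T$. Then
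\[
U(T)-\E f(\tX(T))=\sum_k\int\{u(1,\phi_k(y))-f(y)\}\,\nu_k(\mathrm{d}y).
\]
By Lemma~\ref{lem:reg}, it suffices to show that
\begin{equation}
\label{eqn:last}
\Big|\int_0^b\{u(1,\phi_k(y))-f(y)\}\psi(y)\ud y\Big|\le C\bv{\psi}.
\end{equation}
The image of the measure $\psi$ under $\phi_k$ has density $(1+1/b)\,\psi\circ\phi_k^{-1}$ on $[0,b]$, and $|\phi_k^{-1}(y)-y|\le1$ there. By~\eqref{eqn:bv}, replacing $u(1,\phi_k(y))$ by $u(1,y)$ changes the integral by at most $3\bv{\psi}$.

Next, extend $f$ by zero, and let $\xi(s)=\mu s+B(s)$ and $\xi^*=\max_{s\le1}|\xi(s)|$. No reflection occurs up to time $1$ if $\xi^*<d(y)$, so
\[
\int_0^b|u(1,y)-\E f(y+\xi(1))|\ud y\le2\int_0^b\P[\xi^*\ge d(y)]\ud y\le4\,\E\xi^*\le C.
\]
Replacing $u(1,y)$ by $\E f(y+\xi(1))$ thus changes the integral by at most $C\sup|\psi|$. What remains is
\[
\E\int_\R f(y)\{\psi(y-\xi(1))-\psi(y)\}\ud y,
\]
which is at most $2\bv{\psi}\,\E\xi^*$ in absolute value. This proves~\eqref{eqn:last}, and hence~\eqref{eqn:goal}.
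\end{proof}

\section{Convergence rate for two-sided MMBM}
\label{sec:two}

We return to an arbitrary number of phases, under Assumption~\ref{ass:main} alone. Define
\[
r=\max\Big\{\max_{i\in\M}|Q_{ii}|,\ \max_{i:\,\sigma_i>0}\Big(\frac{|\mu_i|}{\sigma_i}+\frac{\sigma_i}b\Big)^2\Big\},
\]
and let $t_*$ be any number such that
\[
\P_i[\Sigma(t_*)\ge b^2]\ge\tfrac12\qquad\mbox{for all }i\in\M .
\]
Such a number exists, because $\Sigma(t)\to\infty$ almost surely. If all variances are positive, one may take $t_*=b^2/\min_i\sigma_i^2$. In every case $t_*\ge b^2/\max_i\sigma_i^2\ge1/r$.

We use twice the following identity, in which the $S^{(j)}$ are fluid kernels and the $P^{(j)}$ are Brownian ones:
\begin{equation}
\label{eqn:tele}
S^{(0)}\cdots S^{(n)}\Pi-\Pi P^{(0)}\cdots P^{(n)}=\sum_{j=0}^nS^{(0)}\cdots S^{(j-1)}\big(S^{(j)}\Pi-\Pi P^{(j)}\big)P^{(j+1)}\cdots P^{(n)}.
\end{equation}

\begin{lem}
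\label{lem:short}
If $0<t\le1/r$, then $\|\Delta_t\|\le C(\lambda t)^{-1/2}$.
\end{lem}

\begin{proof}
Uniformize $\kappa$ with a Poisson process of rate $r$. Its $J$ epochs in $[0,t]$ cut this interval into pieces of lengths $s_0,\ldots,s_J$, on each of which the phase is constant. Condition on the epochs and on the phases, and apply~\eqref{eqn:tele} to the one-phase kernels of the pieces.

The $j$th term is zero if the variance on that piece is zero, for then both levels follow the same deterministic motion. Otherwise its norm is at most $C(\lambda s_j)^{-1/2}$, by Theorem~\ref{theo:one} and the definition of $r$. Given $J=n\ge1$, each $s_j/t$ has density $n(1-p)^{n-1}\le n$ on $(0,1)$, so $\E[s_j^{-1/2}\mid J=n]\le2nt^{-1/2}$. Hence
\[
\|\Delta_t\|\le C(\lambda t)^{-1/2}\,\E[1+2J(J+1)],
\]
and the expectation is at most $7$ because $rt\le1$.
\end{proof}

Call a signed measure on $[0,b]\times\M$ \emph{balanced} if it gives total mass zero to each set $[0,b]\times\{i\}$.

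\begin{lem}
\label{lem:contract}
If $\nu$ is balanced, then $\|\nu P_t\|\le(3/4)^{\lfloor t/t_*\rfloor}\|\nu\|$ for all $t\ge0$.
\end{lem}

\begin{proof}
Write $\nu=\sum_ic_i(\nu_i-\nu_i')\otimes\delta_i$, where $\nu_i$ and $\nu_i'$ are probability measures, $c_i\ge0$ and $2\sum_ic_i=\|\nu\|$. At time $t_*$, the expectation in Lemma~\ref{lem:mirror} is at most $\frac12+\frac12(2\pi)^{-1/2}<\frac34$. Thus $\|\nu P_{t_*}\|\le\frac34\|\nu\|$. The phase evolves independently of the level, so $\nu P_{t_*}$ is again balanced, and we may iterate.
\end{proof}

By the contraction principle, the reflected MMBM has a unique stationary distribution $\pi$, and $\nu P_t\to\pi$ in norm for every probability measure $\nu$ with phase marginal $\bs\alpha$. The reflected fluid model is a Feller process on a compact space, so it too has a stationary distribution $\widehat\pi_\lambda$; its uniqueness is well known and is not needed here. Let $\pi_\lambda=\widehat\pi_\lambda\Pi$ be the corresponding distribution of level and phase.

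\begin{theo}
\label{theo:main}
There is an absolute constant $C$ such that, for every MMBM satisfying Assumption~\ref{ass:main} and all $b,\lambda,t>0$,
\begin{equation}
\label{eqn:main}
\|\Delta_t\|\le\frac C{\sqrt\lambda}\Big(\frac1{\sqrt t}+r^{3/2}\min\{t,t_*\}\Big)
\end{equation}
and
\begin{equation}
\label{eqn:mainstat}
\|\pi_\lambda-\pi\|\le\frac{C\,r^{3/2}\,t_*}{\sqrt\lambda}.
\end{equation}
\end{theo}

\begin{proof}
For $t\le1/r$, \eqref{eqn:main} follows from Lemma~\ref{lem:short}. For $t>1/r$, let $n=\lceil rt\rceil$ and $s=t/n\in[1/(2r),1/r]$. By~\eqref{eqn:tele},
\[
\Delta_t=\sum_{j=0}^{n-1}S_{(n-1-j)s}\,\Delta_s\,P_{js}.
\]
The two models have the same phase process, so the rows of $\Delta_s$ are balanced. Their norms are at most $C(r/\lambda)^{1/2}$ by Lemma~\ref{lem:short}. Lemma~\ref{lem:contract} gives
\[
\|\Delta_t\|\le C(r/\lambda)^{1/2}\sum_{j=0}^{n-1}(3/4)^{\lfloor js/t_*\rfloor}.
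\]
The sum is at most $n\le2rt$, and also at most $4(t_*/s+1)\le12rt_*$. This proves~\eqref{eqn:main}. For~\eqref{eqn:mainstat}, note that $\pi_\lambda-\pi_\lambda P_t=\widehat\pi_\lambda\Delta_t$ and let $t\to\infty$.
\end{proof}

\begin{rem}
The term $(\lambda t)^{-1/2}$ cannot be improved. Take $m=1$, $\mu=0$, $x=0$ and $\beta(0)$ uniform, and scale so that $\lambda=\sigma=1$. The level $\tX$ is dominated by the one-sided reflection $\widehat X$. By time reversal, $\widehat X(T)$ has the distribution of $\max_{s\le T}X(s)$. So $p(T)=\P[\widehat X(T)=0]$ is nonincreasing, and
\[
\int_0^Tp(s)\ud s=\E\widehat X(T)\sim(2T/\pi)^{1/2}
\]
by the invariance principle and Doob's inequality. The monotone density theorem gives $p(T)\sim(2\pi T)^{-1/2}$. Reflected Brownian motion has no mass at $0$, and so $\|\Delta_t\|\ge p(\lambda t)$ in the original units, for every $b$.
\end{rem}

\section{Expansion of the stationary distribution}
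\label{sec:stat}

We now identify the leading term of $\pi_\lambda-\pi$. Write $\epsi=\lambda^{-1/2}$, and take $\epsi$ so small that $\epsi|\mu_i|<\sigma_i$ whenever $\sigma_i>0$. In this section the constants implied by $O(\cdot)$ depend on the MMBM and on $b$.

Partition $\M$ into
\[
\M_s=\{i:\sigma_i>0\},\qquad\M_f=\{i:\sigma_i=0,\ \mu_i\ne0\},\qquad\M_0=\{i:\sigma_i=\mu_i=0\}.
\]
The phases in which the level can increase, and those in which it can decrease, form the sets
\[
\M_\uparrow=\M_s\cup\{i\in\M_f:\mu_i>0\},\qquad\M_\downarrow=\M_s\cup\{i\in\M_f:\mu_i<0\}.
\]
The same subscripts denote the corresponding blocks of vectors and matrices, and empty blocks are omitted.

For $k=\pm1$ and $0\le x<b$, let $\bs F^{(k)}(x)$ be the row vector with components $\widehat\pi_\lambda([0,x]\times\{k\}\times\{i\})$, and define $\bs F^{(k)}(b)$ as the left limit. The usual stationary equations of a fluid queue are
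\[
(\bs F^{(k)})'(D+k\epsi^{-1}\Theta)=\bs F^{(k)}Q+\epsi^{-2}(\bs F^{(-k)}-\bs F^{(k)}).
\]
They follow, in the sense of distributions on $(0,b)$, from the computation that gave~\eqref{eqn:forward}. They express the components with zero rate as linear combinations of the others, so all components are smooth on $[0,b]$. In terms of $\bs F=\bs F^{(-1)}+\bs F^{(1)}$ and $\bs H=(\bs F^{(-1)}-\bs F^{(1)})/\epsi$, they read
\begin{align}
\label{eqn:ode1}
\bs F'D-\bs H'\Theta&=\bs FQ,\\
\label{eqn:ode2}
\bs F'\Theta-2\bs H&=\epsi^2(\bs H'D-\bs HQ).
\end{align}
There is no mass at $0$ in a state with positive rate, and none at $b$ in a state with negative rate. Hence
\begin{equation}
\label{eqn:bc}
\bs F_\uparrow(0)=\epsi\bs H_\uparrow(0),\qquad\bs F_\downarrow(b)=\bs\alpha_\downarrow-\epsi\bs H_\downarrow(b).
\end{equation}
For $i\in\M_f$ we have in addition $H_i(0)=0$ if $\mu_i>0$, and $H_i(b)=0$ if $\mu_i<0$.

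For $p,q\in\{s,f\}$, let $\overline Q_{pq}=Q_{pq}-Q_{p0}Q_{00}^{-1}Q_{0q}$, and define
\[
A=\mat{0&\overline Q_{sf}D_f^{-1}&-\overline Q_{ss}\Theta_s^{-1}\\[2pt]
0&\overline Q_{ff}D_f^{-1}&-\overline Q_{fs}\Theta_s^{-1}\\[2pt]
2\Theta_s^{-1}&0&2D_sV_s^{-1}},\qquad
W=\mat{I&0&-Q_{s0}Q_{00}^{-1}\\[2pt]0&I&-Q_{f0}Q_{00}^{-1}\\[2pt]0&0&0}.
\]
Put $\bs z=\mat{\bs F_s&\bs F_f&\bs H_s}$. The $\M_0$ block of~\eqref{eqn:ode1} says that $\bs F=\bs zW$. When $\epsi$ is set to zero, the other blocks of~\eqref{eqn:ode1} and the $\M_s$ block of~\eqref{eqn:ode2} are equivalent to $\bs z'=\bs zA$. Lastly, let
\[
N=\mat{W_\uparrow&\ue^{Ab}W_\downarrow},
\]
where $W_\uparrow$ and $W_\downarrow$ consist of the columns of $W$ indexed by $\M_\uparrow$ and $\M_\downarrow$. Both $A$ and $N$ are square, of order $2|\M_s|+|\M_f|$.

\begin{lem}
\label{lem:N}
The matrix $N$ is nonsingular, whatever the mean drift.
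\end{lem}

\begin{proof}
Suppose that $\bs yN=\bs0$, and let $\bs G(x)=\bs y\ue^{Ax}W$. Then $\frac12\bs G''V-\bs G'D+\bs GQ=\bs0$, with $\bs G_\uparrow(0)=\bs0$ and $\bs G_\downarrow(b)=\bs0$. The functions $h_i=G_i/\alpha_i$ satisfy
\[
\tfrac12\sigma_i^2h_i''-\mu_ih_i'+\sum_jQ^*_{ij}h_j=0,
\]
where $Q^*_{ij}=\alpha_jQ_{ji}/\alpha_i$ is the time-reversed generator. Let $(Y^*,\kappa^*)$ be the unbounded MMBM with parameters $Q^*$, $-D$ and $V$, started in $[0,b]\times\M$. By It\^o's formula, $h_{\kappa^*}(Y^*)$ is a bounded martingale up to the first exit of $Y^*$ from $[0,b]$. This time is finite by Assumption~\ref{ass:main} and irreducibility.

An exit through $0$ occurs in a phase of $\M_\uparrow$, and an exit through $b$ in a phase of $\M_\downarrow$. The martingale thus ends at zero, and $\bs G=\bs0$ on $[0,b]$. Hence $\bs y=\mat{\bs G_s(0)&\bs G_f(0)&\frac12\bs G_s'(0)\Theta_s}=\bs0$.
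\end{proof}

We may therefore define
\begin{align}
\label{eqn:G0}
\bs G^{(0)}(x)&=\mat{\bs0&\bs\alpha_\downarrow}N^{-1}\ue^{Ax}W,\qquad\bs g(x)=\frac{\mathrm d}{\mathrm dx}\bs G^{(0)}(x),\\
\label{eqn:G1}
\bs G^{(1)}(x)&=\tfrac12\mat{(\bs g(0)\Theta)_\uparrow&-(\bs g(b)\Theta)_\downarrow}N^{-1}\ue^{Ax}W.
\end{align}

\begin{lem}
\label{lem:exp}
We have $\bs F=\bs G^{(0)}+\epsi\bs G^{(1)}+O(\epsi^2)$ in the norm of $C^1[0,b]$.
\end{lem}

\begin{proof}
Let $|\cdot|_\infty$ denote the supremum over $[0,b]$ and over components, and let $M=|\bs z|_\infty$. For $i\notin\M_s$, equation~\eqref{eqn:ode2} is
\[
2H_i+\epsi^2\mu_iH_i'=\epsi^2(\bs HQ)_i .
\]
If $\mu_i>0$, then $H_i(0)=0$, so that
\[
H_i(x)=\frac1{\mu_i}\int_0^x\ue^{-2(x-y)/(\epsi^2\mu_i)}(\bs HQ)_i(y)\ud y
\]
and $|H_i|_\infty\le\frac12\epsi^2|\bs HQ|_\infty$. The same bound follows by integrating from $b$ if $\mu_i<0$, and it is immediate if $\mu_i=0$. Thus, for small $\epsi$,
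\begin{equation}
\label{eqn:Hsmall}
|\bs H|_\infty=O(M),\qquad|H_i|_\infty=O(\epsi^2M)\quad\mbox{for }i\notin\M_s .
\end{equation}

For $i\in\M_s$, the $i$th components of~\eqref{eqn:ode1} and~\eqref{eqn:ode2} form a linear system for $(F_i',H_i')$ with determinant $\sigma_i^2-\epsi^2\mu_i^2$ and right-hand side $O(M)$. So $\bs H_s'=O(M)$, and the $\M_s$ block of the right-hand side of~\eqref{eqn:ode2} is $O(\epsi^2M)$. It follows that $\bs z'=\bs zA+O(\epsi^2M)$, and by variation of constants
\begin{equation}
\label{eqn:z}
\bs z(x)=\bs z(0)\ue^{Ax}+O(\epsi^2M)\qquad\mbox{in }C^1[0,b].
\end{equation}
The boundary conditions~\eqref{eqn:bc} become
\begin{equation}
\label{eqn:z0}
\bs z(0)N=\mat{\bs0&\bs\alpha_\downarrow}+\epsi\mat{\bs H_\uparrow(0)&-\bs H_\downarrow(b)}+O(\epsi^2M).
\end{equation}

By Lemma~\ref{lem:N} and \eqref{eqn:Hsmall}--\eqref{eqn:z0}, $M=O(1+\epsi M)$, and so $M=O(1)$. The same equations then give $\bs F=\bs G^{(0)}+O(\epsi)$ in $C^1[0,b]$. Consequently $\bs H=\frac12\bs g\Theta+O(\epsi)$, by~\eqref{eqn:ode2} on $\M_s$ and by~\eqref{eqn:Hsmall} elsewhere. Substituting this into~\eqref{eqn:z0}, and the result into~\eqref{eqn:z}, completes the proof.
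\end{proof}

In the statement below, a measure on $[0,b]\times\M$ is written as a row vector of measures on $[0,b]$.

\begin{theo}
\label{theo:exp}
Under Assumption~\ref{ass:main}, the stationary distribution of the two-sided MMBM is
\begin{equation}
\label{eqn:pi}
\pi=\bs G^{(0)}(0)\,\delta_0+\bs g(x)\ud x+(\bs\alpha-\bs G^{(0)}(b))\,\delta_b .
\end{equation}
With $\pi^{(1)}=\bs G^{(1)}(0)\,\delta_0+(\bs G^{(1)})'(x)\ud x-\bs G^{(1)}(b)\,\delta_b$, we have
\begin{equation}
\label{eqn:expansion}
\big\|\pi_\lambda-\pi-\lambda^{-1/2}\pi^{(1)}\big\|=O(1/\lambda),
\end{equation}
and the same expansion holds for the densities, uniformly on $(0,b)$. Moreover,
\begin{equation}
\label{eqn:sharp}
\lim_{\lambda\to\infty}\sqrt\lambda\,\|\pi_\lambda-\pi\|=\|\pi^{(1)}\|\ge\sum_{i\in\M}\sigma_i\big(g_i(0)+g_i(b)\big)>0 .
\end{equation}
\end{theo}

\begin{proof}
We have $\pi_\lambda=\bs F(0)\delta_0+\bs F'(x)\ud x+(\bs\alpha-\bs F(b))\delta_b$. By Lemma~\ref{lem:exp}, this converges to the right-hand side of~\eqref{eqn:pi}, which must be $\pi$ by Theorem~\ref{theo:main}. The same lemma gives~\eqref{eqn:expansion}, the statement on densities, and the limit in~\eqref{eqn:sharp}.

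The measure $\pi^{(1)}$ has total mass zero, so its norm is twice that of its positive part. By~\eqref{eqn:G1}, in a phase $i\in\M_s$ it has masses $\frac12\sigma_ig_i(0)$ at $0$ and $\frac12\sigma_ig_i(b)$ at $b$. This gives the first inequality in~\eqref{eqn:sharp}.

For the second, it is enough to show that $g_i(0)>0$ for $i\in\M_s$. The function $G=G^{(0)}_i$ satisfies $G(0)=0$, $G(b)=\alpha_i$ and
\[
\tfrac12\sigma_i^2G''-\mu_iG'+Q_{ii}G=-\sum_{j\ne i}G^{(0)}_jQ_{ji}\le0 .
\]
As $Q_{ii}\le0$, the characteristic roots of the left-hand side are real. The solution of the homogeneous equation with initial value $0$ and initial slope $2/\sigma_i^2$ is therefore nonnegative on $[0,\infty)$. If $g_i(0)$ were zero, $G$ would be the convolution of this solution with the right-hand side. Then $G(b)\le0$, a contradiction.
\end{proof}

One order is gained by Richardson extrapolation, as~\eqref{eqn:expansion} shows at once.

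\begin{cor}
$\|2\pi_{4\lambda}-\pi_\lambda-\pi\|=O(1/\lambda)$.
\end{cor}

\begin{rem}
Since $\pi^{(1)}\ne0$, there is a smooth function of level and phase whose stationary expectation has an error of exact order $\lambda^{-1/2}$. The rate is thus no better for smooth test functions than in total variation. For $m=1$ and $\mu=0$, we find $G^{(1)}(x)=\sigma(b-2x)/(2b^2)$ and $\|\pi^{(1)}\|=2\sigma/b$. Here $r^{3/2}t_*=\sigma/b$ with $t_*=b^2/\sigma^2$, so in this case~\eqref{eqn:mainstat} is also sharp in $\sigma$ and $b$.
\end{rem}

\section{Comparison with earlier results}
\label{sec:comp}

Theorems~3.4 and~4.11 in the arXiv version of Latouche and Nguyen~\cite{ln} give the weak convergence of $\pi_\lambda$ to $\pi$ and the limit of the densities, when $\M_s=\M$ and $\bs\alpha D\bs1\ne0$. Their proof expands the matrices of the fluid model in powers of $\epsi$, so an $O(\epsi)$ bound on the stationary error, with a constant depending on the model, is implicit in it under those assumptions. Theorem~\ref{theo:exp} needs neither assumption, identifies the term of order $\epsi$ and shows that it is not zero. Theorem~\ref{theo:main} gives a bound for each $\lambda$ with explicit dependence on the model, and extends it to all times and initial states.

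The distribution $\pi$ itself is not new. Ivanovs~\cite{ivanovs} allows zero variances, D'Auria \emph{et al.}~\cite{dikm} also cover zero mean drift, and~\eqref{eqn:pi} is a matrix-exponential solution of a boundary value problem of the kind studied by Karandikar and Kulkarni~\cite{kk}. The correction~\eqref{eqn:G1} amounts, to first order, to moving each boundary outwards by $\epsi\sigma_i/2$ in phase $i$. It is the counterpart for MMBMs of the extrapolation length of transport theory~\cite{bss} and of Siegmund's corrected diffusion approximation~\cite{siegmund}. The same idea motivates the maps $\phi_k$ in the proof of Theorem~\ref{theo:one}.

For positive variances, Nguyen and Peralta~\cite{np} couple a related family of fluid models with the unbounded MMBM. Their pathwise error on a bounded time interval is of order $n^{-1/2}\log n$ with $\lambda=2n^2$, that is, $\lambda^{-1/4}\log\lambda$. For one phase, Barrera and Lukkarinen~\cite{bl} obtain $\lambda^{-1/4}(\log\lambda)^{1/2}$ in a Wasserstein distance on paths; see also Barrera \emph{et al.}~\cite{blp}. These results control whole paths, which ours do not. For the distribution at a given time, Theorem~\ref{theo:main} doubles the exponent, removes the logarithm, applies to all bounded measurable functions and does not deteriorate as $t\to\infty$. Still for one phase, convergence on an interval goes back to Watanabe~\cite{watanabe}, and Janssen~\cite{janssen} estimated the distance to the Gaussian distribution on the whole line. We know of no earlier time-dependent total variation bound with either boundaries or modulation.

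Several of our tools are classical. Correcting the level by $\beta/2$ is a form of the perturbed test function method for random evolutions~\cite[Chapter~12]{ek}. Coupling two telegraph processes by first making them cross and then making them coalesce, which underlies Lemma~\ref{lem:killed}, appears in Fontbona \emph{et al.}~\cite{fgm}. Equation~\eqref{eqn:backward} is a fluid version of the fact that the derivative of a reflected flow is killed at the boundary; see Deuschel and Zambotti~\cite{dz}. Finally, combining~\eqref{eqn:tele} with a contraction is standard in the perturbation theory of Markov chains~\cite{mitrophanov}.

\begin{thebibliography}{99}
\small

\bibitem{ahn} S.~Ahn. Time-dependent and stationary analyses of two-sided reflected Markov-modulated Brownian motion with bilateral PH-type jumps. \emph{J. Korean Statist. Soc.}, 46, 2017.

\bibitem{bss} C.~Bardos, R.~Santos, and R.~Sentis. Diffusion approximation and computation of the critical size. \emph{Trans. Amer. Math. Soc.}, 284:617--649, 1984.

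\bibitem{bl} G.~Barrera and J.~Lukkarinen. Quantitative control of Wasserstein distance between Brownian motion and the Goldstein--Kac telegraph process. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 59:933--982, 2023.

\bibitem{blp} G.~Barrera, J.~Lukkarinen, and M.~S. Pakkanen. Wasserstein error estimates between telegraph processes and Brownian motion. arXiv:2509.11871, 2025.

\bibitem{dikm} B.~D'Auria, J.~Ivanovs, O.~Kella, and M.~Mandjes. Two-sided reflection of Markov-modulated Brownian motion. \emph{Stoch. Models}, 28:316--332, 2012.

\bibitem{dz} J.-D. Deuschel and L.~Zambotti. Bismut--Elworthy's formula and random walk representation for SDEs with reflection. \emph{Stochastic Process. Appl.}, 115:907--925, 2005.

\bibitem{ek} S.~N. Ethier and T.~G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{fgm} J.~Fontbona, H.~Gu\'erin, and F.~Malrieu. Quantitative estimates for the long-time behavior of an ergodic variant of the telegraph process. \emph{Adv. Appl. Probab.}, 44:977--994, 2012.

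\bibitem{ivanovs} J.~Ivanovs. Markov-modulated Brownian motion with two reflecting barriers. \emph{J. Appl. Probab.}, 47:1034--1047, 2010.

\bibitem{janssen} A.~Janssen. The distance between the Kac process and the Wiener process with applications to generalized telegraph equations. \emph{J. Theoret. Probab.}, 3:349--360, 1990.

\bibitem{kk} R.~L. Karandikar and V.~G. Kulkarni. Second-order fluid flow models: reflected Brownian motion in a random environment. \emph{Oper. Res.}, 43:77--88, 1995.

\bibitem{klrs} \L.~Kruk, J.~Lehoczky, K.~Ramanan, and S.~Shreve. An explicit formula for the Skorokhod map on $[0,a]$. \emph{Ann. Probab.}, 35:1740--1768, 2007.

\bibitem{morph} G.~Latouche and G.~T. Nguyen. The morphing of fluid queues into Markov-modulated Brownian motion. \emph{Stoch. Syst.}, 5:62--86, 2015.

\bibitem{ln} G.~Latouche and G.~T. Nguyen. Fluid approach to two-sided reflected Markov-modulated Brownian motion. \emph{Queueing Syst.}, 80:105--125, 2015. arXiv:1403.2522.

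\bibitem{feedback} G.~Latouche and G.~T. Nguyen. Feedback control: two-sided Markov-modulated Brownian motion with instantaneous change of phase at boundaries. arXiv:1603.01945, 2016.

\bibitem{sticky} G.~Latouche and G.~T. Nguyen. Slowing time: Markov-modulated Brownian motion with a sticky boundary. arXiv:1508.00922, 2015.

\bibitem{lr} T.~Lindvall and L.~C.~G. Rogers. Coupling of multidimensional diffusions by reflection. \emph{Ann. Probab.}, 14:860--872, 1986.

\bibitem{mitrophanov} A.~Yu. Mitrophanov. Sensitivity and convergence of uniformly ergodic Markov chains. \emph{J. Appl. Probab.}, 42:1003--1014, 2005.

\bibitem{np} G.~T. Nguyen and O.~Peralta. Rate of strong convergence to Markov-modulated Brownian motion. \emph{J. Appl. Probab.}, 59, 2022. arXiv:1908.11075.

\bibitem{ram} V.~Ramaswami. A fluid introduction to Brownian motion and stochastic integration. In \emph{Matrix-Analytic Methods in Stochastic Models}, pages 209--225. Springer, 2013.

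\bibitem{rogers} L.~C.~G. Rogers. Fluid models in queueing theory and Wiener--Hopf factorization of Markov chains. \emph{Ann. Appl. Probab.}, 4:390--413, 1994.

\bibitem{siegmund} D.~Siegmund. Corrected diffusion approximations in certain random walk problems. \emph{Adv. Appl. Probab.}, 11:701--719, 1979.

\bibitem{watanabe} T.~Watanabe. Approximation of uniform transport process on a finite interval to Brownian motion. \emph{Nagoya Math. J.}, 32:297--314, 1968.

\end{thebibliography}

\end{document}
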